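\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}

\title[Hyperplane sections in any codimension]{General Hyperplane Sections of Curves in Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

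Abstract: We characterize, for every $n\geq 2$, the Betti tables of the general hyperplane sections of non arithmetically Cohen-Macaulay curves in $\PP^{n+1}$, in characteristic zero. Each such table already occurs for a multiple line. By a result of Huneke and Ulrich, the least entry $a$ of the lifting matrix of the section is at most $n$, and Gorla proved the converse for $n=2$. We prove the converse in every codimension when $a\leq n-2$. When $a=n$, we realize the $h$-vector and the lifting matrix by an arithmetically Buchsbaum curve. When $a=n-1$, we prove the converse if the least entries fill a $p\times q$ block with $p+q\geq n+2$, and we give a counterexample with $p+q=n+1$ for every $n\geq 3$.

\bigskip

Every zero-dimensional scheme $X\subset\PP^n$ is a hyperplane section of an arithmetically Cohen-Macaulay (aCM) curve, namely the cone over it. For some schemes $X$, the graded Betti numbers alone imply that every curve with general hyperplane section $X$ is aCM. This was found for complete intersections by R.~Strano \cite{S} and R.~Re \cite{R}. The Socle Lemma of C.~Huneke and B.~Ulrich \cite{HU} gives a general sufficient condition (see also \cite{M}). Let $a$ be the least shift at the end of the minimal free resolution of $X$, minus the largest degree of a minimal generator. If $a\geq n+1$, then the curve is aCM.

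E.~Gorla \cite{G} proved that this condition is also necessary for space curves: every non-degenerate degree matrix with $a\leq 2$ occurs for a non-aCM curve in $\PP^3$. Her constructions rest on the Hilbert-Burch Theorem. For $n\geq 3$ her paper gives only the sufficient condition, and we know of no later converse. Here we treat all $n$.

{\em Section 1} fixes the notation and recalls the earlier results. It also contains a refinement of the Socle Lemma.

The main result is Theorem~\ref{main}, in {\em Section 2}. It says that a Betti table occurs for a non-aCM curve if and only if one of two conditions holds. Both concern only Artinian ideals with that Betti table. The first asks for an ideal $J$ and a socle element $u$ such that $J+(u)$ has a minimal generator of degree larger than $\deg u$. The second asks for a non-constant rational family of ideals whose derivative takes values in the socle. In either case we construct a curve supported on a line.

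In {\em Section 3} we derive numerical consequences. If $a\leq n-2$, every Betti table occurs for a non-aCM curve. The same is true for $a=n-1$ if enough entries of the lifting matrix equal $a$ (Theorem~\ref{below}). If $a=n$, an arithmetically Buchsbaum curve realizes the $h$-vector and the lifting matrix, and for $n\leq 3$ the whole table (Theorem~\ref{buch}). The literal extension of Gorla's theorem, however, is false for every $n\geq 3$ (Proposition~\ref{exc1}). For instance, every curve in $\PP^4$ whose general hyperplane section has lifting matrix
\begin{equation}\label{matrix}
\begin{pmatrix} 9&9&9&12&12\\ 2&2&2&5&5\end{pmatrix}
\end{equation}
is aCM. Corollary~\ref{pairs} decides for which pairs $(n,a)$ there are exceptional Betti tables, except for the single pair $(4,4)$.

Unlike Gorla's curves, those of Sections 2 and 3 are not reduced. In {\em Section 4} we show that for $n\geq 3$ they cannot in general be taken reduced and connected, however small $a$ is. We also construct reduced curves for the Betti tables of stable ideals, hence for every non-degenerate $h$-vector.

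\section{Preliminaries and Notation}

The field $k$ is algebraically closed of characteristic $0$, and $n\geq 2$. We put
$$P=k[x_1,\ldots,x_n],\qquad \mm=(x_1,\ldots,x_n),\qquad S=P[y,z],$$
and write $\MM$ for the irrelevant ideal of $S$. A {\em curve} is a locally Cohen-Macaulay closed subscheme $C\subset\PP^{n+1}={\rm Proj}\,S$ of pure dimension one. Its deficiency module $\M_C=H^1_*(\I_C)$ has finite length, and vanishes exactly when $C$ is aCM. The curve is {\em arithmetically Buchsbaum} if $\MM\M_C=0$. We abbreviate $\Tor_i^P(N,k)$ to $\Tor_i(N)$.

A zero-dimensional scheme in $\PP^n$ has the graded Betti numbers of any of its Artinian reductions $P/J$, and every homogeneous $\mm$-primary ideal $J$ arises in this way. So by a {\em Betti table} we mean the numbers $\beta_{i,j}=\dim\Tor_i(P/J)_j$ of such an ideal. The table $\beta$ is {\em non-degenerate} if $J\subset\mm^2$. We say that $\beta$ {\em occurs for} a curve $C$ if it is the Betti table of the general hyperplane section of $C$.

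\begin{defn}[\cite{G}]
Let $\FF_\bullet$ be the minimal free resolution of $P/J$, with
$$\FF_n=\bigoplus_{i=1}^tP(-m_i),\qquad \FF_1=\bigoplus_{j=1}^rP(-d_j),$$
$m_1\geq\ldots\geq m_t$ and $d_1\geq\ldots\geq d_r$. The {\em lifting matrix} is $M=(m_i-d_j)$. For $n=2$ it is the degree matrix.
\end{defn}

\begin{notat}
The socle of $P/J$ has a basis in degrees $m_i-n$. We write $e=m_t-n$ for the least socle degree and $d=d_1$ for the largest degree of a minimal generator. The least entry of $M$ is
$$a=n+e-d.$$
The entries equal to $a$ fill a block of size $p\times q$. Here $p$ is the dimension of the socle in degree $e$, and $q$ is the number of minimal generators of degree $d$. A {\em socle element} of $J$ is a form $u\notin J$ with $\mm u\subset J$.
\end{notat}

The module ${\rm Ext}^n_P(P/J,P)$ has finite length. Hence the coordinates of the image in $\FF_{n-1}$ of any basis element of $\FF_n$ generate an $\mm$-primary ideal.

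The results that we extend are the following. Our proofs do not depend on them. References to \cite{G} follow the numbering of the arXiv version.

\begin{thm}
{\rm (a)} {\rm (\cite{HU}; \cite{G}, Corollary 2.26)} If $a\geq n+1$, then $\beta$ occurs only for aCM curves.

{\rm (b)} {\rm (\cite{G}, Theorem 2.18 and Examples 1.7, 2.5)} If $n=2$, $a\leq 2$ and $\beta$ is non-degenerate, then $\beta$ occurs for a reduced non-aCM curve.
\end{thm}

Let $L$ be a linear form that vanishes on no component of $C$, and let $X$ be the corresponding section. There is an exact sequence
\begin{equation}\label{les}
0\lra I_C(-1)\stackrel{L}{\lra} I_C\lra I_X\lra \M_C(-1)\stackrel{L}{\lra}\M_C\lra H^1_*(\I_X).
\end{equation}
Put $K=0:_{\M_C}L$ and $Q=\M_C/L\M_C$. Then $K$ is a quotient of $I_X(1)$, so it is generated in degrees at most $d-1$. The socle of $Q$ embeds in that of $H^1_*(\I_X)$, which has a basis in the degrees $m_i-n-1\geq e-1$.

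Differentiating with respect to the hyperplane is the classical method behind the lifting results of \cite{S} and \cite{HU}. We use it in the following form.

\begin{lemma}\label{deriv}
Let $N$ be an $S$-module of finite length. Let $L$ be a linear form such that, for all $j$, the rank of $L^j$ on $N$ is maximal among $j$-th powers of linear forms. Then
$$\MM L^{j-1}(0:_NL^j)\subset L^jN\qquad\mbox{for all } j\geq 1.$$
The same holds over any extension field of $k$.
\end{lemma}

\begin{proof}
Let $x$ be a linear form and $\rho=\rk L^j$. The minors of size $\rho+1$ of
$$(L+\varepsilon x)^j=L^j+j\varepsilon xL^{j-1}+\cdots$$
vanish identically in $\varepsilon$. Choose bases in which $L^j$ has matrix $\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$. The linear terms of the minors show that the lower right block of $jxL^{j-1}$ is zero.
\end{proof}

Part (a) of the next lemma is the Socle Lemma of \cite{HU}. Part (b) is the refinement that we need.

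\begin{lemma}\label{socle}
Suppose that $L$ satisfies the hypothesis of Lemma~\ref{deriv} for $N=\M_C$.

{\rm (a)} If $K_i\neq 0$, then $Q$ has non-zero socle in some degree $\leq i$.

{\rm (b)} If $K\subset L\M_C$, then $K_i=0$ for $i<e$, and $Q_i=0$ for $i\geq d-1$.
\end{lemma}

\begin{proof}
Let $Q^{(j)}$ be the image of $0:L^j$ in $Q$. If $L^jw=0$ and $x$ is linear, Lemma~\ref{deriv} gives $L^{j-1}(xw-Lw')=0$ for some $w'$. So $\MM Q^{(j)}\subset Q^{(j-1)}$.

Write a non-zero element of $K_i$ as $L^jw$, with $w$ homogeneous and $j$ maximal. The class $\bar w\in Q^{(j+1)}$ is non-zero, has degree $i-j$, and is killed by $\MM^{j+1}$. This proves (a). If $K\subset L\M_C$, then $Q^{(1)}=0$, so $\bar w$ is killed by $\MM^j$. Then $Q$ has socle in some degree $\leq i-1$, and therefore $i\geq e$.

Lemma~\ref{deriv} also gives $\MM(K\cap L^j\M_C)\subset K\cap L^{j+1}\M_C$. Assume that $K\subset L\M_C$ and $i\geq d-1$. Then for all $j\geq 0$
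$$K_{i+j}\subset\MM^jK\subset L^{j+1}\M_C.$$
If $w$ has degree $i$ and $L^{j+1}w=0$, it follows that $L^j(w-Lw')=0$ for some $w'$ of degree $i-1$. Repeating this step, we find $w\in L\M_C$. So $Q_i=0$.
\end{proof}

\section{Conditions for Cohen-Macaulayness in any codimension}

Let $\lambda$ be an indeterminate, and let $\partial=\partial/\partial\lambda$ act on $P\otimes k(\lambda)$ through the coefficients. A subspace or an ideal of $P\otimes k(\lambda)$ is {\em constant} if it is spanned by elements of $P$.

\begin{thm}\label{main}
The following are equivalent for a Betti table $\beta$.
\begin{enumerate}
\item $\beta$ occurs for a non-aCM curve in $\PP^{n+1}$.
\item $\beta$ occurs for a non-aCM curve in $\PP^{n+1}$ supported on a line.
\item At least one of the following holds.
\begin{itemize}
\item[(A)] Some ideal $J\subset P$ with Betti table $\beta$ has a socle element $u$ such that $J+(u)$ has a minimal generator of degree larger than $\deg u$.
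\item[(B)] Some non-constant homogeneous ideal $\fa\subset P\otimes k(\lambda)$ with Betti table $\beta$ satisfies $\mm\,\partial\fa\subset\fa$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}\label{AB}
Since $J\cap(u)=\mm u$, the requirement in (A) can be written as
$$J\neq (J_{\leq\deg u})+\mm u.$$
The ideal on the right is generated in degrees at most $\deg u+1$. Hence (A) holds if $d\geq e+2$.

In (B), the derivative induces a linear map of degree zero from $\fa/\mm\fa$ to the socle of the quotient ring. A subspace that is stable under $\partial$ is constant, as one sees by differentiating its reduced echelon basis. So $\fa_j$ is constant unless $j$ is both a generator degree and a socle degree. In particular, (B) requires an entry of the lifting matrix to equal $n$.

Both conditions imply $d\geq e$, so the theorem contains the criterion of Huneke and Ulrich.
\end{rem}

The multiple lines that we use have enough automorphisms to move a general hyperplane into a fixed pencil. This lets us compute their general section exactly.

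\begin{lemma}\label{translate}
Let $\fb\subset P[\lambda]$ be an $\mm P[\lambda]$-primary ideal with $\mm\,\partial\fb\subset\fb$. Let $C\subset\PP^{n+1}$ be the closure of the scheme defined by $\fb$ in the chart $y=1$, $z=\lambda$. Then $C$ is a curve supported on a line. Its general hyperplane section is projectively equivalent to its section by $z=cy$, for general $c\in k$. The reduction modulo $y$ of the ideal of the latter is generated by the top degree forms of $\fb_c=\fb|_{\lambda=c}$.
\end{lemma}

\begin{proof}
The only associated point of $C$ is the generic point of the line $x_1=\ldots=x_n=0$, so $C$ is a curve. For $\ell\in P_1$ and $F\in\fb$, Taylor's formula gives
$$F(x,\lambda+\ell)=\sum_j\frac{(\ell\partial)^jF}{j!}\in\fb.$$
So $C$ is invariant under all the linear substitutions $z\mapsto z+\ell$. A general hyperplane has an equation $z=cy+\ell$, and one of these substitutions takes it to $z=cy$. That section lies in the chart $y=1$, so its homogeneous ideal is the homogenization of $\fb_c$.
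\end{proof}

The next construction is modeled on the equations of the extremal curves of Martin-Deschamps and Perrin \cite{MDP} and of Nagel (\cite{N}, Section 3). There one thickens a planar multiple line. Here we thicken the multiple line defined by an arbitrary Artinian ideal.

\begin{prop}\label{line}
Let $J'\subset J$ be homogeneous $\mm$-primary ideals with $J=J'\oplus kf$ for a form $f$. Let $u\notin J$ be a form with $\mm u\subset J'$, and assume that $s=\deg f-\deg u+1$ is positive. Then
$$I=J'S+(zf+y^su)$$
is the ideal of a curve $C$ supported on a line, and
$$\M_C\cong S/(x_1,\ldots,x_n,z,y^s)\,(1-\deg u).$$
The general hyperplane section of $C$ has the Betti table of $J$ if $s\geq 2$. It has that of $J'+(cf+u)$, for general $c\in k$, if $s=1$.
\end{prop}

\begin{proof}
The module $(J+(u))S/J'S$ is killed by $\mm$, and is free over $k[y,z]$ with basis $u,f$. The assignment $u\mapsto z$, $f\mapsto -y^s$ identifies its quotient by $zf+y^su$ with an ideal of $k[y,z]$. We obtain an exact sequence
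$$0\lra (z,y^s)k[y,z](1-\deg u)\lra S/I\lra S/(J+(u))S\lra 0.$$
The only associated prime of the outer terms is $\mm S$, so $I$ is $\mm S$-primary. The last term is Cohen-Macaulay of dimension two. Taking local cohomology gives the formula for $\M_C$.

Lemma~\ref{translate} applies to $\fb=J'P[\lambda]+(\lambda f+u)$, because $\partial\fb\subset(J+(u))P[\lambda]$ and $\mm(J+(u))\subset J'$. We have $\fb_c=J'\oplus k(cf+u)$. If $s\geq 2$ and $c\neq 0$, its top degree forms generate $J$. If $s=1$, it is homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (2) implies (1).

Assume (A). By Nakayama's Lemma there is a homogeneous ideal $J'$ of colength one in $J$ that contains $(J_{\leq\deg u})+\mm u$. Then $J=J'\oplus kf$ with $\deg f>\deg u$, and Proposition~\ref{line} gives (2).

Assume (B), and apply Lemma~\ref{translate} to $\fb=\fa\cap P[\lambda]$. The ideals $\fb_c$ are homogeneous, they have Betti table $\beta$ for general $c$, and they vary with $c$. If $C$ were aCM, each $\fb_c$ would equal the image of $I_C$ in $S/(y,z)=P$. So $C$ is not aCM, and (2) holds.

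It remains to prove that (1) implies (3). Let $\beta$ occur for a non-aCM curve $C$. By Remark~\ref{AB} we may assume that $d\leq e+1$. Choose the coordinates $y,z$ to be general linear forms. In particular, they have no common zero on $C$. Put $\Gamma=H^0_*(\OO_C)$, so that $\M_C$ is the quotient of $\Gamma$ by the image of $S$.

For a non-zero $L$ in the pencil spanned by $y$ and $z$, let $X_L$ be the section of $C$. We have $\Gamma/L\Gamma\subset H^0_*(\OO_{X_L})$. So a form vanishes on $X_L$ if and only if its image in $\Gamma$ lies in $L\Gamma$. Let $J(L)\subset P$ be the ideal of the reductions of these forms modulo $(y,z)$. It defines an Artinian reduction of $X_L$, so its colength is $\deg C$ for every $L$ in the pencil.

{\bf Step 1.} Extend scalars to $k(\lambda)$, and put $L=z-\lambda y$ and $\fa=J(L)$. For general $c\in k$, the ideal $\fa$ and its minimal resolution specialize to those of $J(z-cy)$. So $\fa$ has Betti table $\beta$. We claim that $\mm\,\partial\fa\subset\fa$.

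Let $F$ be a form with $F=L\gamma$ in $\Gamma$. Differentiating, we get
\begin{equation}\label{diff}
\partial F=-y\gamma+L\,\partial\gamma.
\end{equation}
The class of $\gamma$ in $\M_C$ lies in $K$, and every homogeneous element of $K$ arises in this way. Lemma~\ref{deriv} applies to $L$, since it applies to the specialization $z$. With $j=1$ it gives $x_i\gamma\in G+L\Gamma$ for some form $G$. By (\ref{diff}), $x_i\partial F+yG\in L\Gamma$. Reducing modulo $(y,z)$ proves the claim.

If $\fa$ is not constant, then (B) holds. So assume from now on that $\fa=J\otimes k(\lambda)$ for an ideal $J\subset P$. We will prove (A) for $J$.

{\bf Step 2.} We show that $K\subset L\M_C$. Since $\partial\fa\subset\fa$, the form $\partial F$ in (\ref{diff}) is congruent modulo $(y,L)$ to a form vanishing on $X_L$. Hence $y(\gamma-G)\in L\Gamma$ for some form $G$. But $y$ is a non-zerodivisor on $\Gamma/L\Gamma$. So $\gamma-G\in L\Gamma$, as required.

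The inclusion $K\subset L\M_C$ is equivalent to $\rk L-\rk L^2=\dim\M_C-\rk L$. It therefore also holds for a general member of the pencil over $k$. We return to the field $k$ and let $L$ be such a member, so that $J(L)=J$. By Lemma~\ref{socle}(b) and $d\leq e+1$, the map
\begin{equation}\label{lef}
L:(\M_C)_i\lra(\M_C)_{i+1}
\end{equation}
is injective for $i\leq e-1$ and surjective for $i\geq e-1$.

{\bf Step 3.} Since $\M_C\neq 0$, it follows that $(\M_C)_{e-1}$ and $(\M_C)_e$ have the same positive dimension. The determinant of multiplication between them vanishes at some member $L^*$ of the pencil. By (\ref{les}), the Hilbert functions of $X_{L^*}$ and $X_L$ differ in degree $e$. So $J^*=J(L^*)$ is different from $J$. The two ideals have the same colength, so neither contains the other.

For $i\leq e$, the injectivity in (\ref{lef}) shows that every form of degree $i$ in $I_{X_L}$ lifts to $I_C$. Thus
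$$J_i\subset J^*_i\qquad\mbox{for } i\leq e.$$
Now let $F$ be a form of degree $i\geq e+1$ with $F=L^*\gamma$ in $\Gamma$. The surjectivity in (\ref{lef}) gives $\gamma\in G+L\Gamma$ for some form $G$. Then $F-L^*G$ vanishes on $X_L$, and has the same reduction as $F$. Thus
$$J^*_i\subset J_i\qquad\mbox{for } i\geq e+1.$$
The image of $J^*$ in $P/J$ is therefore a non-zero ideal concentrated in degrees $\leq e$. It meets the socle, so $J^*$ contains a socle element $u$ of $J$, necessarily of degree $e$. The ideal $(J_{\leq e})+\mm u$ is contained in $J^*$, and $J$ is not. This proves (A).
\end{proof}

\section{Is the condition of Huneke and Ulrich necessary?}

We begin with the positive results.

\begin{thm}\label{below}
A Betti table occurs for a non-aCM curve supported on a line in each of the following cases:
\begin{itemize}
\item[(i)] $a\leq n-2$;
\item[(ii)] $a=n-1$ and $p+q\geq n+2$;
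\item[(iii)] $n=2$, $a=1$, and the table is non-degenerate.
\end{itemize}
\end{thm}

\begin{proof}
We verify (A). Case (i) means $d\geq e+2$, and was noted in Remark~\ref{AB}.

In case (ii) we have $d=e+1$. Take any $J$ with the given table. For $u$ in the degree $e$ part of the socle and $\varphi$ in the dual of $(J/\mm J)_{e+1}$, consider the $n$ bilinear forms $\varphi(x_iu)$. They define $n$ sections of an ample line bundle on $\PP^{p-1}\times\PP^{q-1}$. Since $p+q-2\geq n$, they have a common zero $(u,\varphi)$. Then $\varphi$ vanishes on the degree $e+1$ part of $(J_{\leq e})+\mm u$, so this ideal is not $J$.

In case (iii) we have $t\geq 2$. Write $M=(a_{i,j})$. Take the Hilbert-Burch matrix with $x_1^{a_{i,i}}$ in position $(i,i)$, $x_2^{a_{i,i+1}}$ in position $(i,i+1)$, and zeros elsewhere. Its maximal minors are monomials $f_1,\ldots,f_{t+1}$ of degrees $d_1,\ldots,d_{t+1}$. They generate an ideal $J$ with the given table. The monomial $u={\rm lcm}(f_t,f_{t+1})/x_1x_2$ is a socle element of degree $e$, and $\mm u\subset(f_t,f_{t+1})$. As $\deg f_1=e+1$, we get $(J_{\leq e})+\mm u\subset(f_2,\ldots,f_{t+1})\neq J$.
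\end{proof}

For an arithmetically Buchsbaum, non-aCM curve, the lifting matrix has an entry equal to $n$ (\cite{G}, Proposition 4.4). The converse holds up to cancellation of Betti numbers.

\begin{thm}\label{buch}
Let $j$ be both a generator degree and a socle degree of $\beta$. Then there is a curve $C$ supported on a line, with $\M_C\cong k(1-j)$, whose general hyperplane section has the following Betti table: for each $i$, one and the same integer $c_i\geq 0$ is subtracted from $\beta_{i,i+j}$ and $\beta_{i+1,i+j}$, and the other numbers are unchanged.

In particular, if $a=n$, then some arithmetically Buchsbaum, non-aCM curve has a general hyperplane section with the $h$-vector and the lifting matrix of $\beta$. If moreover $n\leq 3$, this section has Betti table $\beta$.
\end{thm}

\begin{proof}
Let $J$ have table $\beta$. Choose a socle element $u$ of degree $j$, and an ideal $J'$ with $J=J'\oplus kf$ and $\deg f=j$. Then $\mm u\subset J'$ for degree reasons. Let $C$ be the curve of Proposition~\ref{line}. For $0\neq v\in kf+ku$, consider
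$$0\lra k(-j)\stackrel{v}{\lra}P/J'\lra P/(J'+(v))\lra 0.$$
The induced map $\Tor_i(k(-j))\to\Tor_i(P/J')$ is concentrated in degree $i+j$ and is linear in $v$. Its rank for general $v$ exceeds its rank for $v=f$ by some $c_i\geq 0$. The long exact sequence gives the first assertion.

Such cancellations preserve the Hilbert function. If $a=n$, take $j=d=e$. Then
$$\beta_{0,e}=\beta_{1,e+1}=\beta_{n,n+e-1}=\beta_{n+1,n+e}=0,$$
so $c_0=c_1=c_{n-1}=c_n=0$. Hence $\FF_1$ and $\FF_n$ are unchanged, and for $n\leq 3$ so is the whole table.
\end{proof}

\begin{rem}
When $a<n$, cancellation may be unavoidable even for $n=2$. The degree matrix $\left(\begin{smallmatrix}1&2&2\\0&1&1\end{smallmatrix}\right)$ occurs for no arithmetically Buchsbaum, non-aCM curve, so it must be excluded from Theorem 4.6 of \cite{G}. Indeed, the section has degree $4$, and its two conics share a line that meets it in degree $3$. By (\ref{les}), such a curve $C$ would have $\M_C=k(-1)$ and would lie on exactly one quadric. This quadric contains a plane through that line. The residual of $C$ with respect to the plane is a curve of degree $1$, hence a line. So $C$ lies on two independent quadrics, a contradiction.
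\end{rem}

Next we show that the bounds in (i) and (ii) of Theorem~\ref{below} are sharp. The example is a monomial ideal, so its table is also that of a reduced set of points \cite{H}.

\begin{prop}\label{exc1}
Let $n\geq 3$, and let $\beta$ be the Betti table of
$$(x_1^5,\ldots,x_{n-1}^5)+x_n^7\,\mm.$$
Then $a=n-1$ and $p+q=n+1$, but $\beta$ occurs only for aCM curves.
\end{prop}

\begin{proof}
The ideal has colength one in the complete intersection $(x_1^5,\ldots,x_{n-1}^5,x_n^7)$, with quotient $k(-7)$. For degree reasons, the only cancellation between the two Koszul complexes is that of the generator $x_n^7$. Hence
\begin{align*}
\FF_1&=P(-8)^n\oplus P(-5)^{n-1},\\
\FF_{n-1}&=P(-n-6)^n\oplus P(-5n+5)\oplus P(-5n+3)^{n-1},\\
\FF_n&=P(-5n-2)\oplus P(-n-7).
\end{align*}
So $a=n-1$, $p=1$ and $q=n$. The socle degrees are $7$ and $4n+2$. Neither is a generator degree, so (B) fails. To see that (A) fails, let $J$ be any ideal with table $\beta$, and let $u$ be a socle element of degree $7$. We must show that $J+(u)$ has no minimal generator of degree $8$.

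Put $G=P/(J+(u))$ and consider the sequence
$$0\lra k(-7)\lra P/J\lra G\lra 0.$$
Lift the first map to a map $\phi_\bullet$ from the Koszul complex to the resolution of $P/J$. On $\Tor_n$ it is the inclusion of socles, so $\phi_n$ maps isomorphically onto $P(-n-7)$. Since $5n-5>n+6$, the map $\phi_{n-1}$ is a constant $n\times n$ matrix with values in $P(-n-6)^n$. It takes the vector $(\pm x_i)$ to the image of a basis element of $\FF_n$, whose coordinates generate an $\mm$-primary ideal. So this matrix is invertible.

The long exact sequence of $\Tor$ now gives $\Tor_n(G)=k(-5n-2)$, so $G$ is Gorenstein. It also shows that $\Tor_{n-1}(G)$ is concentrated in degrees $5n-5$, $5n-3$ and $n+5$. None of these equals $5n-6$. By the symmetry of the resolution of $G$, we conclude that $\Tor_1(G)_8=0$.
\end{proof}

For $n\geq 3$, a lifting matrix need not determine the Betti table. In codimension three we get a counterexample in terms of the matrix alone.

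\begin{prop}\label{excmatrix}
A curve in $\PP^4$ whose general hyperplane section has the lifting matrix {\rm (\ref{matrix})} is aCM.
\end{prop}

\begin{proof}
The table of Proposition~\ref{exc1} for $n=3$ has this lifting matrix. We show that it is the only one. Let $J$ have lifting matrix (\ref{matrix}). For some $\delta\geq 1$, its generators have degrees $\delta,\delta,\delta+3,\delta+3,\delta+3$, and its socle degrees are $\delta+2$ and $\delta+9$. Write the shifts of $\FF_2$ as $\delta+5+b_i$, with $b_1\leq\ldots\leq b_6$. The numerator of the Hilbert series vanishes to order three at $1$, which gives
\begin{equation}\label{moments}
\sum b_i=\delta-4,\qquad \sum b_i^2=86-10\delta-\delta^2.
\end{equation}
So $\delta\leq 5$. The basis element of degree $\delta+5$ in $\FF_3$ has an image with at least three non-zero coordinates, so $b_3\leq -1$.

Let $\delta=5$. If $b_1+b_2+b_3\leq -4$, then $b_4+b_5+b_6\geq 5$, and $\sum b_i^2\geq 6+9>11$. So $b_1=b_2=b_3=-1$, and (\ref{moments}) gives $(b_4,b_5,b_6)=(0,2,2)$. This is the table of Proposition~\ref{exc1}.

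Suppose that $\delta\leq 4$. Let $D$ be the greatest common divisor of the two generators of degree $\delta$, and let $g=\deg D<\delta$. The ideal $J:D$ contains a complete intersection of type $(\delta-g,\delta-g,\delta+3)$. So $D\cdot P/J$ vanishes in degrees above $3\delta-g$, and in particular in degree $\delta+9$. Hence $P/(J+(D))$ is non-zero in degree $\delta+9$, and $g\geq 1$. This ring is a quotient of a complete intersection of type $(g,\delta+3,\delta+3)$, whose socle degree is $g+2\delta+3$. It follows that $\delta=4$ and $g\in\{2,3\}$.

If $g=3$, then $J:D=(x_1,x_2,x_3^j)$ in suitable coordinates, with $1\leq j\leq 7$. The form $Dx_3^{j-1}$ is a socle element, so its degree is $6$ and $j=4$. Thus $Dx_3^4$ is one of the three minimal generators of degree $7$. Then $J+(D)$ is a complete intersection of type $(3,7,7)$. Its socle degree is $14>\delta+9$, a contradiction.

If $g=2$, the complete intersection above has socle degree exactly $13$. So it equals $J+(D)$, say $J+(D)=(D,f_1,f_2)$ with $f_1,f_2\in J_7$. We may take $f_1,f_2$ and three multiples of $D$ as minimal generators of $J$. In a syzygy of degree less than $14$, the coefficients of $f_1$ and $f_2$ are multiples of $D$. Such syzygies cannot generate the Koszul relation between $f_1$ and $f_2$, so $b_6\geq 5$. The two quartics have a syzygy of degree $6$, so $b_1\leq -3$. Then $\sum b_i^2\geq 34$, whereas (\ref{moments}) gives $30$.
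\end{proof}

Finally we show that, for $a=n\geq 5$, Theorem~\ref{buch} cannot be extended to the whole Betti table, even if arbitrary curves are allowed.

\begin{prop}\label{exc2}
For every $n\geq 5$ there is a non-degenerate Betti table with $a=n$ that occurs only for aCM curves.
\end{prop}

\begin{proof}
In $\PP^{n-1}={\rm Proj}\,P$, choose a line and a linear space of codimension two disjoint from it. Let $Y$ consist of three points of the line. Let $W$ consist of $n-1$ points in linearly general position in the other space. Since $n\geq 5$, the ideal $I_W$ is generated in degrees at most $2$.

The coordinate ring $B$ of $Z=Y\cup W$ has Hilbert function $1,n,n+2,n+2,\ldots$. Let $w$ be a general linear form. A linear form $v$ satisfies $vB_1\subset wB_1$ if and only if $v/w$ is constant on $Y$ and on $W$. This is because the points of each of these sets satisfy a unique linear relation, and it involves all of them. So the socle of $B/wB$ has dimension one in degree $1$.

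Fix $e\gg 0$. Choose $g\in B_{e-1}$ vanishing exactly on $W$, and $f\in B_e$ vanishing exactly on $Y$. The ideal
$$N=(g,f)B\cong (P/I_Y)(1-e)\oplus(P/I_W)(-e)$$
has Hilbert function $1,3,n+1,n+2,n+2,\ldots$, starting in degree $e-1$. Let $\beta$ be the Betti table of $B/N$. Both $Y$ and $W$ are arithmetically Gorenstein with socle degree $2$. So the socle of $B/N$ has one basis element in degree $e$ and one in degree $e+1$. Thus $d=e$ and $a=n$, and (A) fails. We must show that (B) fails.

Let $J$ be any ideal with table $\beta$. We now put $B=P/(J_{\leq 3})$ and $N=JB$. The regularity of an ideal generated in degrees at most $3$ is bounded in terms of $n$. So, for $e\gg 0$, the Betti numbers of $B$ and of $N$ occupy separate rows of $\beta$, and they agree with those in the example. In particular, $B$ is the coordinate ring of a zero-dimensional scheme $Z$, and $N$ has generators $g,f$ of degrees $e-1,e$.

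\smallskip
{\bf Claim.} {\em $Z$ is a disjoint union $Y\cup W$, where $Y$ is the support of $g$. One can choose $f$ supported on $W$, and $B/N$ has a socle element of degree $e$ supported on $Y$.}
\smallskip

We have $Bg\cong(P/I_Y)(1-e)$ for a subscheme $Y\subset Z$. It spans a line $\Lambda$, since $\dim B_1g=2$. It imposes independent conditions on quadrics, as $Z$ does, so $\deg Y\leq 3$. The saturation of $Bg$ in $B$ has dimension $\deg Y$ in each degree $\geq 2$. If $\deg Y=2$, it provides a socle element of $B/N$ of degree $e-1$. So $Y$ is defined on $\Lambda$ by a cubic $\psi$.

The saturation agrees with $Bg$ in degrees above $e$, and does not contain $f$. It therefore provides a socle element $u$ of $B/N$ of degree $e$, and it meets $N$ in $Bg$. So $N/Bg\cong(P/I_W)(-e)$ for a scheme $W$ with Hilbert function $1,n-2,n-1,n-1,\ldots$. Let $\ell_1,\ell_2$ span the linear forms in $I_W$, and write $\ell_if=\alpha_ig$ with quadrics $\alpha_i$ on $\Lambda$. Consider the exact sequence
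$$\Tor_1(Bg)\lra\Tor_1(N)\lra\Tor_1(N/Bg)\lra 0.$$
It shows that $I_W$ is generated in degrees at most $2$. In degree $e+2$, all three terms have the same dimensions as in the example, so the first map is injective there. Thus $\psi g=0$ is a minimal relation of $N$. On the other hand, the relation $(\ell_2\alpha_1-\ell_1\alpha_2)g=0$ follows from relations of lower degree. Hence
\begin{equation}\label{cross}
\ell_2\alpha_1=\ell_1\alpha_2\qquad\mbox{on }\Lambda.
\end{equation}

Suppose that $\ell_1,\ell_2$ are dependent on $\Lambda$, say $\ell_1|_\Lambda=0$. No non-zero linear form kills $N$, so $\alpha_1\neq 0$. By (\ref{cross}), $\ell_2|_\Lambda=0$. Choose a quadric $\varphi\in I_W$ that does not vanish on $\Lambda$. Then $\varphi f\in Bg$, so $\varphi\ell_if=0$. Thus $(\ell_1,\ell_2)N$ is a submodule of $Bg$ killed by $\varphi$, and has multiplicity at most $2$. It agrees with $(\ell_1,\ell_2)B$ in large degrees, so the latter has dimension at most $2$ in every degree. Then $\ell_1,\ell_2$ are independent socle elements of $B/wB$, for general $w$. This contradicts the Betti numbers of $B$.

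So $\ell_1,\ell_2$ are coordinates on $\Lambda$, and $Y\cap W=\emptyset$. By (\ref{cross}), $\alpha_i=\ell_iv$ for a linear form $v$. The element $f-vg$ is killed by $\ell_1$ and $\ell_2$, so it is supported on $W$. This proves the Claim.

If (B) held, Remark~\ref{AB} would give two distinct ideals $J,J^*$ with table $\beta$ that agree in all degrees other than $e$. They determine the same $B$, $g$, $Y$ and $W$. Choose their generators $f,f^*$ as in the Claim. Then $f^*\notin N$ and $\mm f^*\subset N$, so $f^*$ is a socle element of $B/N$ of degree $e$. It is supported on $W$, while $u$ is supported on $Y$ and $N=Bg\oplus Bf$. So $u$ and $f^*$ are independent modulo $N$. But the socle has dimension one in degree $e$.
\end{proof}

Theorems~\ref{below} and~\ref{buch} and Propositions~\ref{exc1} and~\ref{exc2} combine as follows.

\begin{cor}\label{pairs}
Let $n\geq 2$ and $a\leq n$, with $(n,a)\neq(4,4)$. Every non-degenerate Betti table in codimension $n$ with least entry $a$ occurs for a non-aCM curve if and only if $a\leq n-2$ or $(n,a)$ is one of $(2,1)$, $(2,2)$, $(3,3)$.
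\end{cor}

For $(n,a)=(4,4)$, Theorem~\ref{buch} realizes the table up to a cancellation between $\beta_{2,e+2}$ and $\beta_{3,e+2}$. We do not know whether this cancellation can always be avoided.

\section{Reduced curves}

For reduced, connected curves there is no analogue of Theorem~\ref{below}(i) when $n\geq 3$.

\begin{prop}\label{conn}
Let $n\geq 3$ and $a\leq n-2$. There is a reduced, non-degenerate set of points in $\PP^n$ whose lifting matrix has least entry $a$, and whose Betti table occurs for no reduced, connected, non-aCM curve.
\end{prop}

\begin{proof}
Put $d=n+1-a\geq 3$. Take a reduced complete intersection of type $(d,\ldots,d)$ in a hyperplane, together with a point outside the hyperplane. Its Betti table is that of $(x_1^d,\ldots,x_{n-1}^d)+x_n\mm$. The socle degrees are $1$ and $(n-1)(d-1)>d$, so the least entry is $a$.

Let this table occur for a reduced, connected curve $C$. Then $(\M_C)_0=0$, so the socle of $Q$ lies in degree $(n-1)(d-1)-1\geq d$. By Lemma~\ref{socle}(a), $K$ vanishes in degrees $\leq d-1$, where it is generated. So $K=0$, and $\M_C=0$.
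\end{proof}

On the positive side, Proposition 2.25 of \cite{G}, on $h$-vectors, has a counterpart in all codimensions. The points that we use are a variant of the $k$-configurations of \cite{GHS}.

\begin{prop}\label{stable}
Let $J\subset\mm^2$ be an $\mm$-primary monomial ideal such that $x_iv/x_n\in J$ for every $i$ and every monomial $v\in J$ divisible by $x_n$. Then the Betti table of $J$ occurs for a smooth, disconnected (hence non-aCM) curve. If $\dim(P/J)_2\geq 2$, it also occurs for a reduced, connected, non-aCM curve.
\end{prop}

The hypothesis holds for stable ideals. Taking lex-segment ideals, we obtain every non-degenerate $h$-vector.

\begin{proof}
For $\mu\in\mathbf{N}^{n-1}$, let $\nu(\mu)$ be the least $j$ with $x^\mu x_n^j\in J$. If $\mu'\geq\mu$ componentwise and $\nu(\mu')>0$, the hypothesis gives
\begin{equation}\label{nu}
|\mu'|+\nu(\mu')\leq|\mu|+\nu(\mu).
\end{equation}
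Let $X\subset\mathbf{A}^n$ consist of $\nu(\mu)$ arbitrary distinct points on the line $\{\mu\}\times\mathbf{A}^1$, for each $\mu$. We claim that the top degree forms of its ideal generate $J$.

The polynomial $p_\mu=\prod_{i<n}\prod_{0\leq j<\mu_i}(x_i-j)$ vanishes on the line of $\mu'$ exactly when $\mu'\not\geq\mu$. Multiply it by the monic polynomial in $x_n$ that defines the points on the line of $\mu$. Then go through the $\mu'>\mu$ with $\nu(\mu')>0$, in order of increasing $|\mu'|$. At each step, subtract a multiple $p_{\mu'}h(x_n)$ with $\deg h<\nu(\mu')$, chosen so that the result vanishes at the points on the line of $\mu'$. The final polynomial vanishes on $X$. By (\ref{nu}), its top degree form is $x^\mu x_n^{\nu(\mu)}$. The claim follows by comparing colengths.

The planes $\Pi_\mu\subset\PP^{n+1}$ with equations $x_i=\mu_iy$, $i<n$, meet pairwise in one fixed line $\Lambda$. Let $C$ be the union of smooth plane curves $C_\mu\subset\Pi_\mu$ of degree $\nu(\mu)$, none containing $\Lambda$. Its general hyperplane section is a set $X$ as above, so it has the Betti table of $J$. General $C_\mu$ are pairwise disjoint, and at least two of them are non-empty. This proves the first assertion.

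If $\dim(P/J)_2\geq 2$, then $\nu(\mu)\geq 2$ for some $\mu\neq 0$. Choose all the plane curves through one point of $\Lambda$, and let this $C_\mu$ also meet $\Lambda$ outside $C_0$. Then $C$ is connected. If it were aCM, the equation of $X$ with top degree form $x_n^{\nu(0)}$ would lift to a form $F\in I_C$ of degree $\nu(0)$ that does not vanish on $\Lambda$. This form would cut out $C_0$ on $\Pi_0$. Then $C\cap\Lambda\subset C_0$, contrary to our choice.
\end{proof}

\begin{rem}
The hypothesis $\dim(P/J)_2\geq 2$ is needed already for $n=2$. Suppose that the table of $(x_1^2,x_1x_2,x_2^d)$, $d\geq 4$, occurs for a reduced, connected curve. As in Proposition~\ref{conn} we get $K_1=0$, so both conics lift to quadrics, and these share a plane. The curve is then the union of a plane curve and a line meeting it, which is aCM. So these tables are exceptions to the connectedness assertion in Theorem 2.18 of \cite{G}.

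We leave open whether every Betti table of reduced points with $a\leq n-2$ occurs for a reduced, possibly disconnected, non-aCM curve.
\end{rem}

\end{document}
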